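\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\qdim}{q\dim}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\That}{\widehat{T}}

\title{A categorification for the Tutte polynomial that determines the graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We categorify the Tutte polynomial by a bigraded cohomology theory which has deletion-contraction exact sequences and is a complete invariant of graphs. We also split the earlier complexes of Jasso-Hernandez and Rong into chromatic complexes. This computes their original groups over $\Z$ and shows that those groups are strictly stronger than the Tutte polynomial.
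\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Khovanov's link homology \cite{K00} has been the model for several cohomology theories of graphs. Helme-Guizon and Rong \cite{HR04,HR05} lifted the chromatic polynomial in this way, and Jasso-Hernandez and Rong \cite{JR} lifted the Tutte polynomial. The main theorem of \cite{JR} (Theorem 3.1 there, and Theorem 4.1 in its general form) assigns a bigraded complex to each graph. It says that the isomorphism class of the complex is an invariant, and that its Euler characteristic is a form of the Tutte polynomial. Other complexes for this polynomial are due to Denham \cite{De}, Sto\v{s}i\'c \cite{St}, and Dancso and Licata \cite{DL}; see also \cite{LM,SY}.

One would like to know how much such a theory can see beyond its Euler characteristic. Chromatic cohomology over $\Z[x]/(x^2)$ sees nothing more \cite{CCR,LS}. Over $\Z[x]/(x^3)$ it separates some graphs with equal Tutte polynomials \cite{PPS,SS}. Recently Walters \cite{Wa} found a related graded algebra which determines every tree. To our knowledge, no categorification of the Tutte polynomial has been shown to determine every graph, and the groups of \cite{JR} have been computed only in special cases.

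In this paper we strengthen both assertions of the theorem of \cite{JR}. First, we replace ``invariant'' by ``complete invariant''. We construct a complex whose Euler characteristic is again a form of the Tutte polynomial, and whose zeroth cohomology determines the graph up to isomorphism, loops and multiple edges included (Theorem \ref{main}). The deletion-contraction exact sequences still hold, and there is a K\"unneth formula. The new ingredient is a noncommutative product that depends on indeterminates attached to the half-edges. As is allowed in \cite[Theorem 4.1]{JR}, the chain groups have finite rank in each bidegree but infinite total rank. A finitely generated variant determines all simple graphs.

Second, for the complexes of \cite{JR} themselves, we pass from the Euler characteristic to the groups. Each of these complexes is quasi-isomorphic to a direct sum built from chromatic complexes of contractions (Theorem \ref{split}). For the original choice of algebras and a connected graph, this gives a closed formula for the integral cohomology (Theorem \ref{groups}). The groups carry exactly the Tutte polynomial and one further polynomial, a sum over the cuts of the graph.

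Section \ref{sec2} collects facts on the Tutte polynomial. The new complex is built in Section \ref{sec3}, its exact sequences are in Section \ref{sec4}, and further properties are in Section \ref{sec5}. Section \ref{sec6} treats the complexes of \cite{JR}. The examples in Section \ref{sec7} include two connected graphs with equal Tutte polynomials which the original groups tell apart.

\section{The Tutte polynomial}\label{sec2}

Graphs are finite and nonempty, and may have loops and multiple edges. Let $G$ have vertex set $V$ and edge set $E$. As in \cite{JR}, $[G:s]$ is the spanning subgraph with edge set $s\subset E$, and $b_0(s)$, $b_1(s)$ are its Betti numbers. The rank of $s$ is $r(s)=|V|-b_0(s)=|s|-b_1(s)$. The Tutte polynomial is
\[
T(G;u,w)=\sum_{s\subset E}(u-1)^{b_0(s)-b_0(E)}(w-1)^{b_1(s)} .
\]
Its coefficients are nonnegative. An isthmus contributes a factor $u$, a loop contributes a factor $w$, and any other edge $e$ gives $T(G)=T(G-e)+T(G/e)$. The form used in \cite{JR} is
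\begin{equation}\label{That}
\That(G;x,y)=\sum_{s\subset E}(-1)^{|s|}(1+x)^{b_0(s)}(1+y)^{b_1(s)}
=(-1)^{r(E)}(1+x)^{b_0(E)}\,T(G;-x,-y).
\end{equation}
It has degree $|V|$ in $x$, and it determines $T(G)$ \cite[Lemma 2.2]{JR}.

The remaining notation is needed only in Sections \ref{sec6} and \ref{sec7}. The \emph{closure} $\bar s$ is the set of edges whose two ends lie in one component of $[G:s]$. A \emph{flat} is a set $F$ with $\bar F=F$. The graph $G/F$ has the components of $[G:F]$ as vertices and $E-F$ as edges; it is loopless when $F$ is a flat. Write
\[
T_F(w)=T([G:F];0,w)=\sum_l a_l(F)\,w^l .
\]
This polynomial is zero if $[G:F]$ has an isthmus. The convolution formula of Kook, Reiner and Stanton \cite{KRS} states that
\begin{equation}\label{conv}
T(G;u,w)=\sum_{F\text{ flat}}T_F(w)\,T(G/F;u,0).
\end{equation}
We put
\[
c_0(F)=a_0(F),\qquad c_m(F)=\sum_{l\ge m}\binom{l-1}{m-1}a_l(F)\quad(m\ge1).
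\]
Thus $c_0(F)=0$ unless $F=\emptyset$, and $c_m(F)=0$ for $m>b_1(F)$.

Finally, let $G$ be connected. For an unordered partition $\{U,V-U\}$, in which one part may be empty, let $F_U$ be the set of edges with both ends in the same part. The sets $F_U$ are the flats $F$ for which $G/F$ is bipartite, and each of these flats arises once. Define
\[
S(G;u,w)=\sum_{\{U,V-U\}}u^{b_0(F_U)-1}\,T_{F_U}(w).
\]

\section{The chain complex}\label{sec3}

\subsection{Algebra background}
For a bigraded module $M$ we write $\qdim M=\sum x^ay^b\operatorname{rank}M_{a,b}$. The symbol $\{(a,b)\}$ raises the bidegree by $(a,b)$, and $[k]$ raises the cohomological degree by $k$.

Let $\tau_1,\tau_2,\dots$ be indeterminates. Our ground ring is the Nagata ring $R$ of all fractions $f/g$ with $f,g\in\Z[\tau_1,\tau_2,\dots]$, where the coefficients of $g$ have greatest common divisor $1$.

\begin{lemma}\label{ring}
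The ring $R$ is a principal ideal domain whose primes are the prime numbers. Let a bounded complex of finitely generated free $R$--modules be given by matrices. Permuting the indeterminates in these matrices does not change its isomorphism class.
\end{lemma}

\begin{proof}
By Gauss's lemma, each nonzero element of $R$ is a unit times a unique positive integer. This gives the first claim. By the Smith normal form, a change of bases makes all matrices of the complex integral. Applying the permutation to this change of bases turns the permuted complex into the same integral complex.
\end{proof}

In particular, a finitely generated $R$--module has the form $R\otimes Y$ for a finitely generated abelian group $Y$, unique up to isomorphism. So working over $R$ retains all torsion information.

\subsection{The cube}\label{cube}
Let $\Lambda(E)$ be the exterior algebra over $\Z$ generated by the edges. Order $E$, and let $e_s$ be the product of the edges of $s$ in increasing order. Suppose we have a module $M^s$ for each $s\subset E$, and per-edge maps $d_e\colon M^s\to M^{s\cup\{e\}}$ for $e\notin s$, such that all squares commute. Then $\bigoplus_s e_s\otimes M^s$ is a complex, with $e_s$ in degree $|s|$ and
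\[
d(e_s\otimes a)=\sum_{e\notin s}e\,e_s\otimes d_e(a).
\]
Reordering $E$ only changes the signs of the $e_s$, so it gives an isomorphic complex.

The complex $C_{A,B,f}(G)$ of \cite[Section 4]{JR} is of this kind. Its data are a commutative bigraded ring $A$, a bigraded $\Z$--module $B$, and degree preserving maps $f_k\colon B^{\otimes k}\to B^{\otimes k+1}$. One takes $M^s=A^{\otimes b_0(s)}\otimes B^{\otimes b_1(s)}$, with a factor $A$ for each component. An edge that joins two components acts by multiplication, and any other edge acts by $f_{b_1(s)}$. Omitting $B$ gives the chromatic complex $C_A(G)$ of \cite{HR04,HR05}, with cohomology $H_A^*(G)$.

The original theory of \cite{JR} is the case
\begin{equation}\label{orig}
A=\Z[x]/(x^2),\qquad B=\Z[y]/(y^2),\qquad f_k(b)=b\otimes1,
\end{equation}
with $\deg x=(1,0)$ and $\deg y=(0,1)$. We denote this complex by $C(G)$ and its cohomology by $H^*(G)$. Its Euler characteristic is $\That(G;x,y)$.

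No choice of $A,B,f_k$ gives a complete invariant, since moving a loop to another vertex leaves $C_{A,B,f}(G)$ unchanged. We therefore keep the cube and change the per-edge maps.

\subsection{The construction}
Fix once and for all an infinite graph $\Omega$, with vertices $0,1,2,\dots$, which is the disjoint union of one copy of every finite graph. Let $m_{ij}$ be the number of edges of $\Omega$ between $i$ and $j$; for $i=j$ this counts loops. Introduce variables $z_{ij}=z_{ji}$. Let $P_i$ be the free $R$--module of polynomials in $z_{i0},\dots,z_{ii}$ whose degree in each $z_{ij}$ is at most $m_{ij}$. It has finite rank, and different $P_i$ use disjoint sets of variables. Let $\bar P_i$ be a second copy of $P_i$. With tensor products over $R$, put
\[
P=\bigoplus_iP_i,\qquad Q=\Big(\bigoplus_i\bar P_i\Big)\oplus(P\otimes P),\qquad X=P\oplus Q .
\]
We place all of $P_i$ in bidegree $(2^i,-1)$ and all of $\bar P_i$ in bidegree $(2^i,-2)$. Then $P_i\otimes P_j$ lies in bidegree $(2^i+2^j,-2)$. The series $\alpha=\qdim X$ is a nonzero element of $x\,\Z[y^{-1}][[x]]$. Neither $X$ nor $\alpha$ depends on $G$.

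Label the half-edges of $G$ by distinct indeterminates, writing $\tau_h$ for the label of $h$. For an edge $e$ with halves $h,h'$, put $\tau_e=\tau_h+\tau_{h'}$. Let $\ev_e$ be the endomorphism of $P\otimes P$ which substitutes $z_{ij}=\tau_e$ on $P_i\otimes P_j$ for $i\ne j$, and which is zero on $P_i\otimes P_i$.

To $s\subset E$ we assign
\[
D^s(G)=X^{\otimes b_0(s)}\{(0,b_1(s))\},
\]
with one factor $X$ for each component of $[G:s]$. The per-edge map $d_e$ is the identity on the components that $e$ does not touch. On the others it is defined as follows.

\medskip
\noindent\textbf{Case 1.} The edge $e$ joins two components. Let $a$ be the label on the component at $h$, and $b$ the label on the component at $h'$. If $a,b\in P$, the merged component receives the label
\[
\ev_e(\tau_h\,a\otimes b+\tau_{h'}\,b\otimes a)\in P\otimes P\subset Q .
\]
If $a$ or $b$ lies in $Q$, the result is zero. The rule does not depend on which half of $e$ is called $h$.

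\medskip
\noindent\textbf{Case 2.} Both ends of $e$ lie in one component, with label $a$. If $a\in P_i$, the new label is $a|_{z_{ii}=\tau_e}$, regarded as an element of $\bar P_i\subset Q$. If $a\in Q$, the result is zero.

\medskip
Let $D(G)=\bigoplus_s e_s\otimes D^s(G)$, with the differential of Section \ref{cube}, and let $\HH^*(G)$ be its cohomology.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[(a)] $D(G)$ is a chain complex of bigraded free $R$--modules, of finite rank in each bidegree. Its differential preserves the bidegree.
\item[(b)] The isomorphism class of $D(G)$ is a complete invariant of $G$. More precisely, the following are equivalent: $G\cong G'$; $D(G)\cong D(G')$; $\HH^0(G)\cong\HH^0(G')$ as bigraded modules.
\item[(c)] $\sum_i(-1)^i\qdim\HH^i(G)=\That(G;\alpha-1,y-1)$. This series and $\That(G;x,y)$ determine each other.
\end{itemize}
\end{theorem}

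\begin{proof}
(a) The ranks are finite because $X$ has positive $x$--degrees and finite rank in each of them. The map in Case 1 preserves the bidegree. In Case 2 the $y$--degree of the label drops by one, while $b_1$ rises by one.

We check that the square formed by $s$ and two edges $e,e'\notin s$ commutes. If $e$ and $e'$ lie in different components of $[G:s\cup\{e,e'\}]$, the two maps act on disjoint sets of tensor factors, so they commute. Otherwise $e'$ touches the component of $[G:s\cup\{e\}]$ that contains $e$. After $d_e$ is applied, that component has its label in $Q$. Hence $d_{e'}d_e=0$, and likewise $d_ed_{e'}=0$.

(b) Two labellings of the half-edges differ by a permutation of the indeterminates. By Lemma \ref{ring}, applied in each bidegree, they give isomorphic complexes. So $G\cong G'$ implies $D(G)\cong D(G')$, which implies $\HH^0(G)\cong\HH^0(G')$.

For the converse we use Lemma \ref{zero} below. If $G$ has $n$ vertices, then $D^\emptyset(G)=X^{\otimes n}$ lies in $y$--degrees at most $-n$. By the lemma with $K=G$, the module $\HH^0(G)$ is nonzero in $y$--degree $-n$. So $\HH^0(G)$ determines $n$. Now suppose $\HH^0(G)\cong\HH^0(G')$. The lemma with $K=G$ shows that $G'$ is isomorphic to a spanning subgraph of $G$. The same holds with $G$ and $G'$ exchanged, so $G\cong G'$.

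(c) The Euler characteristic can be computed on the chain groups, where it equals $\sum_s(-1)^{|s|}\alpha^{b_0(s)}y^{b_1(s)}$. The powers of $\alpha$ have distinct orders in $x$, so they are linearly independent over $\Z[y^{\pm1}]$. This gives the last claim.
\end{proof}

\subsection{The zeroth cohomology group}
For a finite graph $K$, let $I$ be the vertex set of its chosen copy in $\Omega$, and put
\[
\delta_K=\Big(\sum_{i\in I}2^i,\,-|I|\Big).
\]
For a bijection $\sigma\colon V\to I$, let $g^\sigma_{ij}$ be the number of edges of $G$ between $\sigma^{-1}(i)$ and $\sigma^{-1}(j)$.

\begin{lemma}\label{zero}
Let $K$ and $G$ have the same number of vertices. In bidegree $\delta_K$, the module $\HH^0(G)$ is free of rank
\[
\sum_{\sigma}\ \prod_{\substack{i,j\in I\\ i\le j}}\max\big(0,\ m_{ij}-g^\sigma_{ij}+1\big).
\]
In particular, it is nonzero if and only if $G$ is isomorphic to a spanning subgraph of $K$.
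\end{lemma}

\begin{proof}
Let $n=|V|$. The part of $D^\emptyset(G)$ in $y$--degree $-n$ is $P^{\otimes n}$. A sum of $n$ powers of two has $n$ nonzero binary digits only when the powers are distinct. So the part in bidegree $\delta_K$ is
\[
\bigoplus_\sigma\ \bigotimes_{v\in V}P_{\sigma(v)} .
\]
Since $m_{ij}=0$ for $i\in I$ and $j\notin I$, each summand is the module of polynomials in the $z_{ij}$, $i,j\in I$, of degree at most $m_{ij}$ in $z_{ij}$. Write an element as $p=(p_\sigma)$. It is a cocycle exactly when $d_e(p)=0$ for every edge $e$.

Let $e$ be a loop at $v$. Different $\sigma$ are sent to different summands of $D^{\{e\}}(G)$. So $d_e(p)=0$ if and only if each $p_\sigma$ vanishes at $z_{\sigma(v)\sigma(v)}=\tau_e$.

Let $e$ join distinct vertices $v,v'$, with $h$ at $v$ and $h'$ at $v'$. Fix $\sigma$, and put $i=\sigma(v)$ and $j=\sigma(v')$. Let $\sigma'$ be obtained from $\sigma$ by exchanging these two values. Consider the two summands of $D^{\{e\}}(G)$ in which the other vertices are labelled according to $\sigma$, and the component of $e$ is labelled by $P_i\otimes P_j$ or by $P_j\otimes P_i$. Only $p_\sigma$ and $p_{\sigma'}$ contribute to them. The two components of $d_e(p)$ are
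\[
(\tau_h\,p_\sigma+\tau_{h'}\,p_{\sigma'})\big|_{z_{ij}=\tau_e}
\qquad\text{and}\qquad
(\tau_{h'}\,p_\sigma+\tau_h\,p_{\sigma'})\big|_{z_{ij}=\tau_e}.
\]
Since $\tau_h^2-\tau_{h'}^2\neq0$, both are zero if and only if $p_\sigma$ and $p_{\sigma'}$ each vanish at $z_{ij}=\tau_e$.

The $\tau_e$ are distinct. Hence $p$ is a cocycle if and only if each $p_\sigma$ is divisible by
\[
\prod_{e=vv'\in E}\big(z_{\sigma(v)\sigma(v')}-\tau_e\big).
\]
The quotient is an arbitrary polynomial of degree at most $m_{ij}-g^\sigma_{ij}$ in each $z_{ij}$, which gives the rank. The term of $\sigma$ is positive exactly when $g^\sigma_{ij}\le m_{ij}$ for all $i,j$.
\end{proof}

\begin{remark}
Recognising a graph from its maps to all other graphs is an idea of Lov\'asz \cite{Lo}. Miezaki et al.\ \cite{MMNST} combined it with universal graphs to get complete invariants that extend the chromatic symmetric function. Indeterminates attached to a diagram appear in twisted Khovanov homology \cite{Ro}, and letting a cycle-closing edge act on the label of its component goes back to the twisted groups of \cite{HR05}. The module $X$ is designed for Lemma \ref{zero}, and it does not give an efficient isomorphism test. The point is that a complete invariant is compatible with the contraction of edges, as we show next.
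\end{remark}

\section{Exact sequences}\label{sec4}

By \eqref{That}, the Euler characteristic $\chi(G)$ of $D(G)$ satisfies $\chi(G)=\chi(G-e)-\chi(G/e)$ if $e$ is not a loop, and $\chi(G)=(1-y)\chi(G-e)$ if $e$ is a loop. Both rules lift to cohomology.

\begin{theorem}\label{les}
Let $e$ be an edge of $G$.
\begin{itemize}
\item[(a)] If $e$ is not a loop, there is a degree preserving long exact sequence
\[
0\to\HH^0(G)\to\HH^0(G-e)\to\HH^0(G/e)\to\HH^1(G)\to\HH^1(G-e)\to\cdots .
\]
\item[(b)] If $e$ is a loop, the same holds with $\HH^i(G-e)\{(0,1)\}$ in place of $\HH^i(G/e)$.
\end{itemize}
\end{theorem}

\begin{proof}
Order $e$ last, and let the half-edges of $G-e$ and $G/e$ keep their labels. By Theorem \ref{main}(b), these choices do not affect the groups. The summands indexed by sets containing $e$ form a subcomplex of $D(G)$, and the quotient is $D(G-e)$.

Let $s\subset E-\{e\}$. If $e$ is not a loop, contraction matches the components of $[G:s\cup\{e\}]$ with those of $[G/e:s]$ and preserves $b_1$. Each remaining half-edge is attached to corresponding components. So the per-edge maps agree, and the subcomplex is $D(G/e)[1]$. If $e$ is a loop, then $[G:s\cup\{e\}]$ and $[G-e:s]$ have the same components, and $b_1$ is larger by one in the former. So the subcomplex is $D(G-e)[1]\{(0,1)\}$. In each case we take the long exact sequence of the pair.
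\end{proof}

\section{Other properties}\label{sec5}

\subsection{Disjoint unions and subgraphs}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(a)] $D(G_1\sqcup G_2)\cong D(G_1)\otimes_R D(G_2)$. Hence $\HH^*$ satisfies the K\"unneth formula.
\item[(b)] Fix a labelling of $G$. Inclusions $G''\subset G'$ of spanning subgraphs of $G$ induce degree preserving maps $\HH^*(G')\to\HH^*(G'')$, compatibly with composition.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Order the edges of $G_1$ first. Both Betti numbers are additive, and an edge of $G_k$ acts only on the tensor factors coming from $G_k$.

(b) Use the projection that kills $D^s(G')$ whenever $s\not\subset E(G'')$.
\end{proof}

\subsection{A finitely generated version}
The normalization of \cite[Theorem 3.1]{JR} can be restored by a formal step. Let $\mathcal K$ be a class of graphs. Let $D_{\mathcal K}(G)$ be the direct summand of $D(G)$ in the bidegrees $\delta_K$ with $K\in\mathcal K$. For every graph $G$, put
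\[
C_{\mathcal K}(G)=(R\otimes C(G))\oplus D_{\mathcal K}(G)\oplus D_{\mathcal K}(G)[1].
\]

\begin{corollary}\label{fin}\leavevmode
\begin{itemize}
\item[(a)] The Euler characteristic of $C_{\mathcal K}(G)$ is exactly $\That(G;x,y)$. Its cohomology has $R\otimes H^*(G)$ as a direct summand, and satisfies the exact sequence of Theorem \ref{les}(a).
\item[(b)] This cohomology is a complete invariant of the graphs in $\mathcal K$.
\item[(c)] If $\mathcal K$ is the class of simple graphs, then $C_{\mathcal K}(G)$ is finitely generated for every $G$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The last two summands cancel in the Euler characteristic. The exact sequence holds for each summand, by \cite[Theorem 5.2]{JR} and Theorem \ref{les}.

(b) The Euler characteristic gives the number of vertices. In a bidegree $\delta_K$ with $K\in\mathcal K$, the zeroth cohomology is that of $D(G)$, because $C(G)$ has no negative $y$--degrees. Now apply Lemma \ref{zero} as in the proof of Theorem \ref{main}(b).

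(c) Each $x$--degree occurring in $D(G)$ is a sum of at most $2|V|$ powers of two. So only graphs $K$ with at most $2|V|$ vertices contribute, and finitely many of these are simple.
\end{proof}

We do not know whether finite generation and completeness for all multigraphs can be had together with the exact sequence.

\section{The complexes of Jasso-Hernandez and Rong}\label{sec6}

In this section the ground ring is $\Z$.

\subsection{A splitting}
Let $A,B,f_k$ be arbitrary, as in Section \ref{cube}. Let $\Gamma_0$ be $\Z$ in degree $0$. For $m\ge1$, let $\Gamma_m$ be the two-term complex
\[
B^{\otimes m-1}\xrightarrow{\ f_{m-1}\ }B^{\otimes m}
\]
in degrees $m-1$ and $m$.

\begin{theorem}\label{split}
For every graph $G$ there is a degree preserving quasi-isomorphism
\[
\bigoplus_{F\text{ flat}}\ \bigoplus_{m\ge0}\Big(\Gamma_m[r(F)]\otimes C_A(G/F)\Big)^{\oplus c_m(F)}\longrightarrow C_{A,B,f}(G).
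\]
\end{theorem}

On Euler characteristics this is formula \eqref{conv}. Specializations of \eqref{conv} were realized by decompositions of vector spaces in \cite{KRS00,BM}.

For $F\subset E$, let $\omega_F=\sum_{e\in F}e\in\Lambda(E)$. Let $L_m(F)$ be the span of the $e_s$ with $s\subset F$ and $b_1(s)\ge m$. It is a complex under left multiplication by $\omega_F$. We say that $s\subset F$ \emph{spans} $F$ if $r(s)=r(F)$. The first part of the next lemma is a form of the known computation of the homology of matroid complexes \cite{Bj}.

\begin{lemma}\label{L}\leavevmode
\begin{itemize}
\item[(a)] The cohomology of $L_m(F)$ is free of rank $c_m(F)$ and lies in degree $r(F)+m$.
\item[(b)] If $m\ge1$, every class has the form $[\omega_F\zeta]$, where $\zeta$ is a combination of the $e_s$ such that $s$ spans $F$ and $|s|=r(F)+m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on the number of edges of the graph $[G:F]$. Note that for any $\zeta$ as in (b), $\omega_F\zeta$ is a cocycle of $L_m(F)$.

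If $F$ has an isthmus $e$, then $b_1(s\cup\{e\})=b_1(s)$ for all $s\subset F$. So $L_m(F)$ is the cone of an isomorphism and is acyclic. Also $T_F=0$.

Suppose $F$ consists of $l$ loops, so that $T_F=w^l$. The case $l=0$ is clear. If $l\ge1$, then $L_m(F)$ is the part in degrees $\ge m$ of the exact Koszul complex $\Lambda(F)$. It is acyclic for $m=0$. For $m\ge1$ its cohomology is $\omega_F\Lambda^{m-1}(F)$, which is free of rank $\binom{l-1}{m-1}$. Every subset spans $F$, so (b) holds as well.

Otherwise choose $e\in F$ that is neither a loop nor an isthmus, and order it last. There is an exact sequence
\[
0\to L_m(F/e)[1]\to L_m(F)\to L_m(F-e)\to0 .
\]
By induction, both outer terms have free cohomology in degree $r(F)+m$ only. So we get a short exact sequence of cohomology groups in that degree. Since $T_F=T_{F/e}+T_{F-e}$, this proves (a). For (b), a class $[\omega_{F-e}\zeta]$ in the quotient lifts to $[\omega_F\zeta]$, and a set that spans $F-e$ also spans $F$. A class $[\omega_{F/e}\zeta]$ in the subcomplex maps to $[\omega_F\zeta e]$, and if $s$ spans $F/e$ then $s\cup\{e\}$ spans $F$.
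\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
We prove the statement for more general coefficients. Let $\Pi$ be the finite poset of pairs $(F,k)$, with $F$ a flat and $0\le k\le b_1(E)$, under the product order. A \emph{system} is a functor $M$ from $\Pi$ to abelian groups. Write $M(s,k)$ for $M(\bar s,k)$, and put $M(s,-1)=0$. We omit the structure maps of $M$ from the notation. The groups $M(s,b_1(s))$ form a commutative cube; let $C(G;M)$ be its complex. The theorem concerns the system $M(F,k)=A^{\otimes b_0(F)}\otimes B^{\otimes k}$, taken one bidegree at a time.

\medskip
\noindent\textbf{Step 1: the map.} Let $(F,m)\in\Pi$, and write $r=r(F)$. Take symbols $\gamma',\gamma$ of degrees $r+m-1$ and $r+m$, and put
\[
\EE_{F,m}(M)=\bigoplus_{J\subset E-F}\Big(\gamma'e_J\otimes M(F\cup J,m-1)\ \oplus\ \gamma\,e_J\otimes M(F\cup J,m)\Big),
\]
with differential
\begin{align*}
d(\gamma'e_J\otimes a)&=\gamma\,e_J\otimes a+(-1)^{r+m-1}\gamma'\,\omega_{E-F}\,e_J\otimes a,\\
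d(\gamma\,e_J\otimes a)&=(-1)^{r+m}\gamma\,\omega_{E-F}\,e_J\otimes a .
\end{align*}
For the system of the theorem, this complex is $\Gamma_m[r]\otimes C_A(G/F)$.

Let $m\ge1$. By Lemma \ref{L}, choose $c_m(F)$ elements $\zeta$ such that the classes $[\omega_F\zeta]$ form a basis of the cohomology of $L_m(F)$. For each of them define a map $\EE_{F,m}(M)\to C(G;M)$ by
\[
\gamma'e_J\otimes a\mapsto\zeta\,e_J\otimes a,\qquad
\gamma\,e_J\otimes a\mapsto(\omega_F\zeta)\,e_J\otimes a .
\]
These formulas make sense. Indeed, each $s$ occurring in $\zeta$ or $\omega_F\zeta$ spans $F$, so $s\cup J$ and $F\cup J$ have the same closure. Moreover $b_1(s\cup J)\ge b_1(s)$, and $b_1(s)$ is $m-1$ in the first formula and $m$ in the second. The map is a chain map because $\omega_E=\omega_F+\omega_{E-F}$ and $\omega_F^2=0$.

For $m=0$ only $F=\emptyset$ contributes, and only if it is a flat. In that case we use $\gamma\,e_J\otimes a\mapsto e_J\otimes a$. Summing all these maps gives
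\[
\Phi_M\colon\bigoplus_{(F,m)\in\Pi}\EE_{F,m}(M)^{\oplus c_m(F)}\longrightarrow C(G;M).
\]
It is natural in $M$. Call $M$ \emph{good} if $\Phi_M$ is a quasi-isomorphism.

\medskip
\noindent\textbf{Step 2: test systems.} Fix $(F',m')\in\Pi$. Let $M(F,k)=\Z$ if $F\subset F'$ and $k\ge m'$, and $M(F,k)=0$ otherwise, with identity maps between the nonzero values. Then $C(G;M)=L_{m'}(F')$.

The complex $\EE_{F,m}(M)$ is zero unless $F\subset F'$ and $m\ge m'$. In that case it is the tensor product of the Koszul complex $\Lambda(F'-F)$ with $\Z\gamma$ if $m=m'$, and with an isomorphism $\Z\gamma'\to\Z\gamma$ if $m>m'$. So it is acyclic unless $(F,m)=(F',m')$, when it equals $\Z\gamma$. The $c_{m'}(F')$ copies of $\gamma$ map to a basis of the cohomology of $L_{m'}(F')$. Hence $M$ is good.

\medskip
\noindent\textbf{Step 3: all systems.} The source and target of $\Phi_M$ are exact functors of $M$. So if two terms of a short exact sequence of systems are good, so is the third.

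For $\pi\in\Pi$ and an abelian group $Y$, let $Y_\pi$ be the system with value $Y$ at $\pi$ and zero elsewhere. If $\pi$ is maximal among the points where $M$ is nonzero, then $M(\pi)_\pi$ is a subsystem of $M$. Therefore every $M$ has a finite filtration whose quotients are the systems $M(\pi)_\pi$.

For the system of Step 2, these quotients are $\Z_{(F',m')}$, once, and systems $\Z_{(F,k)}$ with $|F|-k<|F'|-m'$. By induction on $|F'|-m'$, every $\Z_\pi$ is good. The cone of $\Phi_{\Z_\pi}$ is then a bounded acyclic complex of free abelian groups, so it stays acyclic after tensoring with any $Y$. Thus every $Y_\pi$ is good, and hence so is every system.
\end{proof}

\subsection{The original groups}
We now take $A,B,f_k$ as in \eqref{orig}. We use the following theorem of Lowrance and Sazdanovi\'c \cite[Theorem 1.4]{LS}, in the form stated in \cite[Section 2.2]{SS}. Its rational version is in \cite{CCR}, and parallel edges do not affect it \cite{HR04}.

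\begin{quote}
Let $G'$ be a connected loopless graph with $v$ vertices. Index $H_A^*(G')$ by cohomological degree and $x$--degree. Then it is a direct sum of \emph{knight moves}
\[
\Z\text{ at }(v-1-j,\,j),\qquad \Z_2\text{ at }(v-1-j,\,j+1),\qquad \Z\text{ at }(v-2-j,\,j+2),
\]
together with one pair of summands $\Z$ at $(0,v-1)$ and $(0,v)$ if $G'$ is bipartite.
\end{quote}

Let $G$ be connected with $n$ vertices. Define an additive map $\sharp\colon\Z[u,w]\to\Z[t^{\pm1},x,y]$ by
\[
(u^j)^\sharp=t^{n-1-j}x^j,\qquad
(u^jw^l)^\sharp=t^{n-j}x^jy\,(1+t+ty)^{l-1}\quad(l\ge1).
\]
It is injective, since the image of $u^jw^l$ is $x^j$ times a polynomial in $t^{\pm1},y$ of degree $l$ in $y$.

\begin{theorem}\label{groups}
Let $G$ be connected, and write $T=T(G;u,w)$ and $S=S(G;u,w)$.
\begin{itemize}
\item[(a)] $N=(T-S)/(1+u)$ is a polynomial with nonnegative integer coefficients.
\item[(b)] $\displaystyle\sum_it^i\qdim H^i(G)=(1+x)\,S^\sharp+(1+x^2/t)\,N^\sharp$.
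\item[(c)] The torsion of $H^*(G)$ is a direct sum of copies of $\Z_2$. Their number in cohomological degree $i$ and bidegree $(a,b)$ is the coefficient of $t^ix^ay^b$ in $xN^\sharp$.
\item[(d)] Two connected graphs have isomorphic groups $H^*$, over $\Z$ or over $\mathbb Q$, if and only if they have the same $T$ and the same $S$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For a flat $F$, let $v=b_0(F)$. Let $\nu_j(F)$ be the number of knight moves of index $j$ in $H_A^*(G/F)$. Let $\varepsilon(F)$ be $1$ if $G/F$ is bipartite and $0$ otherwise. By \eqref{That}, the Euler characteristic of $H^*_A(G/F)$ is $(-1)^{v-1}(1+x)\,T(G/F;-x,0)$. Comparing this with the decomposition quoted above gives
\[
T(G/F;u,0)=\varepsilon(F)\,u^{v-1}+(1+u)\sum_j\nu_j(F)\,u^j .
\]
Substitute this in \eqref{conv}. The terms with $\varepsilon(F)$ add up to $S$, so
\[
N=\sum_{F\text{ flat}}T_F(w)\sum_j\nu_j(F)\,u^j .
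\]

(b), (c) For $m\ge1$ the map $f_{m-1}$ is split injective. Its cokernel $W_m$ is free, with $\qdim W_m=y(1+y)^{m-1}$. Put $W_0=\Z$. Then $\Gamma_m$ is homotopy equivalent to $W_m[m]$, and Theorem \ref{split} gives
\begin{equation}\label{sum}
H^i(G)\cong\bigoplus_{F\text{ flat}}\ \bigoplus_{m\ge0}\Big(W_m\otimes H_A^{\,i-r(F)-m}(G/F)\Big)^{\oplus c_m(F)} .
\end{equation}
By the binomial theorem,
\[
\sum_m c_m(F)\,t^m\qdim W_m=a_0(F)+\sum_{l\ge1}a_l(F)\,ty\,(1+t+ty)^{l-1}.
\]
Also $r(F)+v=n$. So a cyclic summand of $H_A^*(G/F)$ at $(v-1-j,j)$ gives rise in \eqref{sum} to copies of itself with generating function $(u^jT_F)^\sharp$. The bipartite pairs therefore contribute $(1+x)S^\sharp$. The knight moves contribute $(1+x^2/t)N^\sharp$ to the free part and $xN^\sharp$ to the torsion.

(d) The polynomial $T$ has degree $n-1$ in $u$, so $T$ and $S$ determine the groups by (b) and (c). Conversely, the Euler characteristic gives $n$ and $T$. Since $T^\sharp=S^\sharp+(1+x/t)N^\sharp$, part (b) yields
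\[
(1+x)\,T^\sharp-\sum_it^i\qdim H^i(G)=x\,(1+1/t)\,N^\sharp .
\]
So the ranks determine $N$, and hence $S$.
\end{proof}

\begin{remark}
Formula \eqref{sum} holds for disconnected graphs too. The chromatic complex of a disjoint union is a tensor product, so the K\"unneth formula then gives the groups. In particular, the torsion of $H^*(G)$ is annihilated by $2$ for every graph.
\end{remark}

\section{Examples}\label{sec7}

\begin{exa}
Let $K$ be the star with three edges, and let $G$ be the path with three edges. Both have Tutte polynomial $u^3$, and $H^*(G)\cong H^*(K)$ by \cite[Section 6.1]{JR}. By Lemma \ref{zero}, in bidegree $\delta_K$ we have $\HH^0(K)\cong R^6$ and $\HH^0(G)=0$.
\end{exa}

\begin{exa}
For the triangle, $T=u^2+u+w$. Every nontrivial partition leaves a single edge, which is an isthmus, so $S=w$ and $N=u$. Theorem \ref{groups} gives the Poincar\'e polynomial $x^3+tx+t^3y(1+x)$, and one copy of $\Z_2$ in $H^1$, in bidegree $(2,0)$. This agrees with \cite[Example 6]{JR}.
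\end{exa}

\begin{exa}
We show that the original groups $H^*$ are strictly stronger than the Tutte polynomial on connected graphs. The pair below is modelled on Gray's pair \cite{Tu}, with different multiplicities. Let $G_0$ have vertices $1,\dots,6$ and the following edges:
\[
\begin{array}{c|cccccccc}
\text{ends}&12&23&34&45&56&16&13&15\\ \hline
\text{multiplicity}&3&1&2&1&1&2&1&1
\end{array}
\]
Let $G_1$ be $G_0$ with a new edge $24$, and let $G_2$ be $G_0$ with a new edge $36$.

Contract the new edge in each graph, and call the new vertex $*$. Each contraction consists of a path with multiplicities $3,1,1$, and an apex joined to the four vertices of the path with multiplicities $1,3,1,2$. For $G_1$ the path is $3,*,5,6$ and the apex is $1$. For $G_2$ the path is $2,1,5,4$ and the apex is $*$. So the contractions are isomorphic. Both deletions equal $G_0$, and hence $T(G_1)=T(G_2)$.

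Now consider the coefficient of $u^3$ in $S$. It comes from the sets $F_U$ of rank two with no isthmus. In $G_2$, the set $U=\{1,2,4,6\}$ leaves exactly the edges $12$ and $16$. It contributes $(w+w^2)w$, and no term of $S$ is negative, so the coefficient is nonzero.

In $G_1$, such a set would be a triangle with all its parallel edges, or the union of two of the classes $12$, $34$, $16$. But $F_U$ contains an edge of every triangle, and the triangles of $G_1$ are $123$, $234$ and $156$. The last shares no edge with the other two, and each of the three classes lies in only one triangle. So there is no such set, and the coefficient is zero.

Thus $S(G_1)\ne S(G_2)$. By Theorem \ref{groups}(d), $H^*(G_1)\not\cong H^*(G_2)$, even over $\mathbb Q$.
\end{exa}

\end{document}
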